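\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\e}{{\rm e}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Nonlinear stability of anti-de Sitter space under dissipative
boundary conditions in spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anti-de Sitter space is expected to be unstable if its conformal boundary
reflects waves, and it has been conjectured to be asymptotically stable if the
boundary is dissipative. We prove the stability statement for the spherically
symmetric Einstein--Klein--Gordon equations with conformal mass. The boundary
condition is a Neumann velocity feedback, perturbed by an uncertain incoming
signal.

Any amount of dissipation is enough. If a wave loses the fraction $\kappa$ of its
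amplitude in each reflection, then data of size at most
$\varepsilon_0\sqrt\kappa$ generate global solutions, with $\varepsilon_0$
independent of $\kappa$. The size is measured in $W^{2,p}$ for any $p>1$, while
$p=1$ is the scale-invariant case. Without noise we find the exact exponential
rate of decay, and for the optimally dissipative condition the decay is doubly
exponential. For the quadratic potential we also treat data of arbitrary size:
either the rescaled field or its first derivatives are unbounded, or the
solution converges to anti-de Sitter space.

The proof uses a Lyapunov function with an exponential weight. The focusing of
waves at the centre is controlled on average over a moving time window.
\end{abstract}

\section{Introduction}

Most work on the dynamics near anti-de Sitter space (AdS) assumes that waves are
perfectly reflected at conformal infinity. For this case Dafermos and Holzegel
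\cite{DH} conjectured that AdS is unstable. Bizo\'n and Rostworowski \cite{BR}
found numerically that a spherically symmetric scalar field of amplitude
$\varepsilon$ can collapse after a time of order $\varepsilon^{-2}$, and
Moschidis \cite{M} proved instability for the spherically symmetric
Einstein--massless Vlasov system.

Here we are concerned with boundaries through which energy can escape.
Holzegel, Luk, Smulevici and Warnick \cite{HLSW} conjectured that AdS is
asymptotically stable under optimally dissipative boundary conditions. They
proved decay for the conformal wave equation, the Maxwell equations and the
linearized Bianchi equations on the fixed AdS background. We study the nonlinear
problem in spherical symmetry. Since the vacuum equations have no dynamics in
this class, we couple gravity to a scalar field $\phi$ whose linearization is the
conformal wave equation of \cite{HLSW}. With the area radius $r$ and a parameter
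$k\in(0,\infty)$, the boundary condition is
\begin{equation}\label{bc}
r^2\,(r\phi)_r+k\,(r\phi)_t\;\longrightarrow\;\tfrac12(1+k)\,b(t)
\qquad (r\to\infty).
\end{equation}
The optimally dissipative condition is $k=1$, $b=0$. The limits $k\to0$ and
$k\to\infty$ are reflecting. The function $b$ describes uncertain radiation that
enters from infinity. It is locally Lipschitz, and for a fixed $p\in(1,\infty)$
we measure it by
\begin{equation}\label{B}
B=\sup_{t\ge0}\Big(\int_t^{t+1}|b|^p+|b'|^p\,d\tau\Big)^{1/p}.
\end{equation}

Three questions arise. Does (\ref{bc}) prevent the collapse of small
perturbations and drive the spacetime back to AdS? How large may the
perturbation be if the boundary is almost reflecting? Can a large solution stay
uniformly regular without converging to AdS? Theorem \ref{decay} answers the first
question affirmatively and gives an explicit scale for the second. Theorem
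\ref{large} answers the third negatively for the quadratic potential. The
conjecture for the vacuum equations without symmetry is not settled here.

Local existence for the vacuum equations goes back to Friedrich \cite{F}. For the
spherically symmetric Einstein--Klein--Gordon system it was proved by Holzegel
and Smulevici \cite{HS} with Dirichlet conditions, and by Holzegel and Warnick
\cite{HW} with conditions of Neumann and Robin type. The stability of
Schwarzschild--AdS black holes in this symmetry class is shown in \cite{HS2}. Our
model with Robin conditions is studied in \cite{BHM}, in part numerically. We are
not aware of an earlier proof of asymptotic stability of AdS for a
self-gravitating scalar field.

Our method comes from the control of gas pipelines. Gugat and Schultz \cite{GS}
stabilize a quasilinear wave equation by a Neumann velocity feedback. They use a
Lyapunov function with an exponential weight, absorb the uncertain data in the
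boundary dissipation, and average over a moving time window, so that the
perturbation need only be controlled in the mean. We apply this idea to the noise
and also to the nonlinearity. When a wave passes through the centre, its
self-interaction is not bounded by our Lyapunov function if $p<2$, but its mean
over a window is. The general theorems on dissipative boundary conditions
\cite{CBA,CN,BCH} do not apply, since our coefficients are nonlocal and singular
at the centre.

We also borrow the following ideas. Exponential weights are used in this way in
\cite{CBA}. The reduction of a self-gravitating scalar field to one nonlocal
transport equation is due to Christodoulou \cite{C86}, who works on outgoing
cones without cosmological constant. The renormalization of the mass follows
\cite{HW,BHM}. The use of the maximal function for radial waves is due to
Klainerman and Machedon \cite{KM}. The argument for large data is an instance of
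LaSalle's invariance principle.

\section{The model for the self-gravitating field}

Let $W\in C^\infty(\mathbb R)$ and $V(\phi)=-\phi^2+\phi^4\,W(\phi)$. In $3+1$
dimensions we consider
\begin{equation}\label{ekg}
G_{\mu\nu}-3g_{\mu\nu}
=2\,\partial_\mu\phi\,\partial_\nu\phi
-g_{\mu\nu}\big(\partial^\alpha\phi\,\partial_\alpha\phi+2V(\phi)\big),
\qquad \Box_g\phi=V'(\phi).
\end{equation}
The basic case is $W=0$. Put $L=\pi/2$. In the coordinates of \cite{BR} the metric
is
\begin{equation}\label{metric}
g=\frac1{\cos^2x}\Big(-aN\,dt^2+\frac Na\,dx^2+\sin^2x\;g_{S^2}\Big),
\qquad 0\le x<L,
\end{equation}
with positive functions $a(t,x)$, $N(t,x)$. The time is normalized by $N(t,L)=1$.
AdS is the solution $a=N=1$, $\phi=0$. We set
\[
r=\tan x,\quad c=\frac a{\cos^2x},\quad f=\frac cN,\quad
\Pi=\frac{\phi_t}c,\quad u=\Pi^2+\phi_r^2 .
\]
Apart from the angular Einstein equation, (\ref{ekg}) then reads
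\begin{gather}
N_r=r\,u\,N,\qquad (rc)_r=N\,(1+3r^2-2r^2V),\label{constraints}\\
\Pi_t=r^{-2}(r^2c\,\phi_r)_r-N\,V'(\phi),\label{wave}\\
f_t=-2rf\,\phi_t\,\phi_r .\label{momentum}
\end{gather}

We rewrite this system as one equation on $I=[-L,L]$. Extend $\psi=r\phi$ as an
odd function of $x$, extend $a$ and $N$ as even functions, and define
\begin{equation}\label{zdef}
z=\psi_x-\psi_t/a .
\end{equation}
Thus $z$ describes the ingoing wave for $x<0$ and the outgoing wave for $x>0$.
Write $\langle v\rangle(x)=\frac12(v(x)+v(-x))$. At each time, $z$ determines the
field and the metric through
\begin{gather}
\psi=\frac12\int_{-x}^xz\,d\xi,\quad \chi=\frac\psi{\sin x},\quad
\phi=\chi\cos x,\quad \theta=z\cos x-\chi,\quad \Theta=\langle\theta^2\rangle,
\label{d1}\\
N=\exp\Big(-\int_{|x|}^L\Theta\cot\xi\,d\xi\Big),\label{d2}\\
\mathcal M=\int_0^xN\Big[(1+\psi^2)\,\Theta+
\big(\langle z^2\rangle+2\chi^4W(\phi)\big)\sin^2\xi\Big]d\xi,\label{d3}\\
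Q=\mathcal M\cot x-N\psi^2,\qquad a=N-Q\cos^2x.\label{d4}
\end{gather}
Here $\chi$ is the conformally rescaled field and $\frac12\mathcal M(t,L)$ is the
renormalized total mass.

To verify these formulas, note that
$\theta(\pm x)=r\sqrt{1+r^2}\,(\phi_r\mp\Pi)$ for $x>0$. Hence
$\Theta=r^2(1+r^2)u$, and the first equation in (\ref{constraints}) is
equivalent to (\ref{d2}). With $Q=N(1+r^2)-c$ the second one becomes
$(rQ)_r=N(\Theta+2r^2V)$. Since $\langle z\rangle=\psi_x$, we have
$\Theta=\langle z^2\rangle\cos^2x-2\chi\psi_x\cos x+\chi^2$, and therefore
\[
\Theta-\psi^2+\psi\psi_x\sin2x=\big(\Theta+\langle z^2\rangle\sin^2x\big)\cos^2x .
\]
So the second equation says that the $x$--derivative of $r(Q+N\psi^2)$ is the
integrand in (\ref{d3}). This gives (\ref{d4}).

In terms of $\psi$, equation (\ref{wave}) is
\begin{equation}\label{psiwave}
(\psi_t/a)_t=(a\psi_x)_x-S,\qquad S=(1+r^2)\big(c_r\phi+rNV'(\phi)\big).
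\end{equation}
Define
\[
P=\frac Q{\sin x},\quad Y=Q+N\chi^2\big(1-\phi^2W(\phi)\big),\quad
\Gamma=2+(4-2\phi^2)W(\phi)+\phi W'(\phi).
\]
From $c_r=2rN+(Q-2Nr^2V)/r$ and $a_x=c_r-2ra$ we obtain
\begin{gather}
S=\chi P+N\chi^3\,\Gamma\sin x,\qquad a_x=P\cos x+Y\sin2x,\label{Sax}\\
F:=S-a_xz=-P\theta+N\chi^3\,\Gamma\sin x-zY\sin2x.\label{Fdef}
\end{gather}
The function $S$ is odd. At $x=\pm L$ we have $a=N=1$ and $a_x=0$. In particular
$z(t,\mp L)=(\psi_x\pm\psi_t)(t,L)$. With
\[
R=\frac{k-1}{k+1},\qquad \kappa=1-|R|=\frac{2\min\{1,k\}}{1+k}\in(0,1],
\]
the problem becomes
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
z(0,x)=z_0(x),\quad x\in I,\\
z_t+a[z]\,z_x=F[z],\\
z(t,-L)=R\,z(t,L)+b(t).
\end{array}
\right.
\end{equation}
The constraints have been solved, so $z_0$ is free data. We call $(z_0,b)$
\emph{admissible} if $z_0$ is Lipschitz, $b$ is locally Lipschitz on $[0,\infty)$
and $z_0(-L)=Rz_0(L)+b(0)$.

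We write $\|\cdot\|_q$ for the norm of $L^q(I)$, and
\[
\|z\|_{1,q}=(\|z\|_q^q+\|z_x\|_q^q)^{1/q},\qquad
\|z\|_{1,\infty}=\max\{\|z\|_\infty,\|z_x\|_\infty\}.
\]
The norm $\|z\|_{1,q}$ is equivalent to that of $(\psi,\psi_t/a)$ in
$W^{2,q}\times W^{1,q}$.

\section{Well--posedness}

A \emph{solution} on $[0,T)$ is a function $z$ that is Lipschitz on
$[0,T']\times I$ for all $T'<T$, has $a>0$, and satisfies (\ref{sys}), the
differential equation holding almost everywhere.

\begin{theorem}\label{wp}
Let $|R|\le1$, let $(z_0,b)$ be admissible and let $\min a[z_0]>0$. Then
(\ref{sys}) has a unique maximal solution on an interval $[0,T_{\max})$. If
$T_{\max}<\infty$, then $\|z(t)\|_{1,\infty}+1/\min a(t,\cdot)$ is unbounded. The
pair $(g,\phi)$ defined by (\ref{metric}) and (\ref{d1})--(\ref{d4}) satisfies
(\ref{bc}) and, almost everywhere, all the equations (\ref{ekg}). Moreover,
\begin{equation}\label{massloss}
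\frac d{dt}\mathcal M(t,L)=\frac12\big(z(t,-L)^2-z(t,L)^2\big).
\end{equation}
\end{theorem}

The proof needs bounds for the nonlocal terms. For a Lipschitz function $z$ on
$I$ put
\begin{equation}\label{Adef}
s=\|z\|_\infty,\qquad A(x)=s+\frac1{|x|}\int_{-|x|}^{|x|}|z_x|\,d\xi,
\qquad A^*=\sup_{x\ne0}A(x).
\end{equation}
Clearly $A^*\le3\|z\|_{1,\infty}$.

\begin{lemma}\label{flemma}
The functions $a$, $N$, $F$ are Lipschitz on $I$. With a constant $C$ that depends
only on $W$ and on an upper bound for $s$, we have
\begin{gather}
|a_x|+|N_x|\le CsA,\qquad |a-1|+|N-1|\le Cs\|A\|_1,\label{abound}\\
|F|\le Cs^2A,\qquad |F_x|\le CsA\,(A+|z_x|),\qquad |F(\pm L)|\le Cs^3.\label{fbound}
\end{gather}
On bounded subsets of $W^{1,\infty}(I)$, the functions $\chi,N,\mathcal M,P,a,F$
depend Lipschitz continuously on $z$ with respect to the norm $\|\cdot\|_\infty$.
\end{lemma}

{\bf Proof.}
We have $|\psi|\le s|x|$ and $|\chi|+|\theta|\le Cs$. Since $\psi/x$ is the mean of
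$z$ over $[-|x|,|x|]$, the identity
\[
\theta=\Big(z-\frac\psi x\Big)\cos x+\frac\psi x\Big(\cos x-\frac x{\sin x}\Big)
\]
gives $|\theta|\le C|x|A$. From now on we use only this bound and the facts that
$A$ is even, $A\ge s$, and $|x|A$ is nondecreasing in $|x|$.

From $\chi_x=\langle\theta\rangle\cot x+\langle z\rangle\sin x$ we get
$|\chi_x|+|\phi_x|\le CA$ and $|\theta_x|\le|z_x|+CA$. Next, $0<N\le1$ and
$\Theta\le Cs\min\{s,|x|A\}$. Hence
\[
|N_x|\le CsA,\qquad |\mathcal M_x|+\frac{|\mathcal M|}{|x|}+|Q|\le Cs\min\{s,|x|A\},
\qquad |Q_x|\le CsA .
\]
This proves (\ref{abound}), because $a=N=1$ at $\pm L$. It also gives
\[
|P|+|xP_x|\le CsA,\qquad |P(\pm L)|+|Y|\le Cs^2,\qquad |Y_x|\le CsA .
\]
Thus $|(P\theta)_x|\le CsA(A+|z_x|)$. The other two terms in (\ref{Fdef}) are
bounded by $Cs^3$, and their derivatives by $Cs^2(A+|z_x|)$. This proves
(\ref{fbound}). Since $P\theta\to0$ as $x\to0$, the function $F$ is Lipschitz
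across the centre.

Finally, consider two functions in a bounded subset of $W^{1,\infty}$ whose
distance in $L^\infty$ is $\Delta$. For both of them $\theta=O(|x|)$. The
differences of $\chi$ and $\theta$ are $O(\Delta)$, and those of $\psi$ and
$\Theta$ are $O(|x|\Delta)$. So the differences of $N$, $\mathcal M$ and $Q$ are
$O(\Delta)$, $O(x^2\Delta)$ and $O(|x|\Delta)$, respectively. The last assertion
follows.
\eop

By Hardy's inequality and (\ref{fbound}), for $1<q\le\infty$,
\begin{equation}\label{hardy}
s+\|A\|_q\le C_q\|z\|_{1,q},\qquad \|F\|_{1,q}\le C_q\,sA^*\,\|z\|_{1,q}.
\end{equation}

We also need the method of characteristics for (\ref{sys}) with given
coefficients. Let $a>0$ and $F$ be continuous and uniformly Lipschitz in $x$, with
$a(t,\pm L)=1$. If we identify $L$ with $-L$, then $\dot X=a(t,X)$ defines a flow
$X(t;\tau,\xi)$ of bi-Lipschitz maps of a circle, where $X(\tau;\tau,\xi)=\xi$. We
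call a passage through $\pm L$ a \emph{reflection}. For admissible data the unique
Lipschitz solution is given along the characteristics by
\begin{equation}\label{charz}
\dot z=F\ \mbox{ between reflections},\qquad z\mapsto Rz+b\ \mbox{ at a reflection}.
\end{equation}
We differentiate with respect to $\xi$. The difference quotients are uniformly
Lipschitz in $t$ between reflections, so for almost every $\xi$ the derivatives
exist at all these times. The Jacobian $J=X_\xi$ satisfies $\dot J=a_xJ$, and the
derivative of a reflection time is $-J$. Hence, along almost every
characteristic, $y=z_x$ satisfies
\begin{equation}\label{chary}
\dot y=F_x-a_xy\ \mbox{ between reflections},\qquad
y\mapsto Ry+d\ \mbox{ at a reflection},
\end{equation}
where $d=F(t,-L)-RF(t,L)-b'(t)$.

\medskip
{\bf Proof of Theorem \ref{wp}.}
Let $K$ be an upper bound for $\|z_0\|_{1,\infty}$, $\|b'\|_{L^\infty(0,1)}$ and
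$1/\min a[z_0]$. Let $K'$ be a bound for $|F(\pm L)|$ whenever $s\le K+1$, and put
$K_1=4(K+K')+1$. Consider the set of all $\zeta\in C([0,T]\times I)$ with
\[
\zeta(0)=z_0,\qquad \|\zeta(t)\|_{1,\infty}\le K_1,\qquad
\|\zeta(t)-z_0\|_\infty\le\rho .
\]
It is complete in the supremum norm. By Lemma \ref{flemma} we can fix
$\rho=\rho(K)\le1$ such that $a[\zeta]\ge1/(2K)$ on this set. Let $z$ solve the
linear problem with the coefficients $a[\zeta]$, $F[\zeta]$. For small $T$ each
characteristic has at most one reflection. So (\ref{chary}) and the differential
equation give, with $C=C(K)$,
\[
\|z_x\|_\infty\le(2K+2K'+CT)\,\e^{CT}\le K_1,\qquad \|z(t)-z_0\|_\infty\le CT\le\rho .
\]
The difference $w=z-\tilde z$ of two such solutions has zero data and satisfies
\begin{equation}\label{diff}
w_t+a[\zeta]w_x=F[\zeta]-F[\tilde\zeta]-(a[\zeta]-a[\tilde\zeta])\,\tilde z_x .
\end{equation}
Thus $\sup|w|\le CT\sup|\zeta-\tilde\zeta|$, and $\zeta\mapsto z$ is a contraction
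for some $T=T(K)>0$. This proves existence and the continuation criterion.
Uniqueness follows from (\ref{diff}) as well.

It remains to recover (\ref{ekg}). We have $z_t+(az)_x=S$, where $a$ is even and
$S$ is odd. Integration over $(-x,x)$ gives $\psi_t=\frac a2(z(-x)-z(x))$. Hence
(\ref{zdef}) holds, and with it (\ref{bc}) and (\ref{constraints}). The odd part of
the equation is (\ref{psiwave}), so (\ref{wave}) holds.

By Lemma \ref{flemma}, $a$ and $N$ are locally Lipschitz in $(t,x)$. For
$0<r<\infty$ the same is true of $\Pi$, $\phi_r$, $N_r$ and $f_r$. Equations
(\ref{wave}) and (\ref{constraints}) imply
\[
r^2c\,u_t=2(r^2c^2\,\Pi\phi_r)_r-2r^2N\,V(\phi)_t,\qquad
(rf)_r+r^2uf=1+3r^2-2r^2V .
\]
Differentiating the second identity in $t$ and inserting the first one, we find
\[
\big(Nrf_t+2r^2c^2\,\Pi\phi_r\big)_r=0 .
\]
The bracket tends to zero at the centre, since $f_t$, $\Pi$, $\phi_r$ are bounded
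there. This proves (\ref{momentum}), and shows that $f_t$ is locally Lipschitz for
$0<r<\infty$. The radial component of the contracted Bianchi identity expresses
the angular Einstein equation through the other equations. The only second
derivatives of the metric in it are first derivatives of $N_r$, $f_r$, $f_t$, so it
is valid almost everywhere. Thus (\ref{ekg}) holds.

Finally, $\mathcal M/N=r(1+r^2-f+\psi^2)$, and (\ref{momentum}) yields
\[
\Big(\frac{\mathcal M}N\Big)_t=2\psi_t\Big[\frac aN\,\psi_x+\Big(\frac QN-1\Big)\frac\psi r\Big].
\]
We integrate in $t$ and let $x\to L$ to obtain (\ref{massloss}).
\eop

\section{Exponential Decay}

Fix $p\in(1,\infty)$. Our Lyapunov function is
\begin{equation}\label{Edef}
E(t)=\int_{-L}^Lh(x)\,\big(|z|^p+|z_x|^p\big)\,dx,\qquad
h(x)=\exp\Big(-\frac{p\,\kappa\,x}{2\pi}\Big).
\end{equation}
The weight decreases along the path of a wave, from infinity to the centre and
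back. Its slope is chosen so that the jump of the weight at a reflection is
compensated by the loss of amplitude. Uniformly in $k$ we have
\begin{equation}\label{equiv}
\e^{-p/4}\,\|z\|_{1,p}^p\le E\le \e^{p/4}\,\|z\|_{1,p}^p .
\end{equation}

\begin{theorem}\label{decay}
There are $\varepsilon_0>0$ and $C_0>0$, depending only on $p$ and $W$, with the
following property. Let $k\in(0,\infty)$ and $\mu=\kappa/8$. Let $(z_0,b)$ be
admissible, and assume that with $B$ from (\ref{B})
\begin{equation}\label{small}
\|z_0\|_{1,p}+\frac B\kappa\le\varepsilon_0\sqrt\kappa .
\end{equation}

(a) The solution of (\ref{sys}) exists for all $t\ge0$ and satisfies
\begin{gather}
\|z(t)\|_{1,p}^p\le C_0\,\e^{-p\mu t}\|z_0\|_{1,p}^p
+\frac{C_0}{\kappa^{p-1}}\int_0^t\e^{-p\mu(t-\tau)}\big(|b|^p+|b'|^p\big)\,d\tau,
\label{iss}\\
|a-1|+|N-1|\le C_0\,\|z(t)\|_{1,p}^2\le\tfrac12 .\label{close}
\end{gather}

(b) Let $b=0$ and $z_0\ne0$. There is a constant $K>0$, depending on the solution,
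such that for $k\ne1$
\begin{equation}\label{rate}
K^{-1}\e^{-\mu_0t}\le\|z(t)\|_\infty\le\|z(t)\|_{1,\infty}\le K\e^{-\mu_0t},
\qquad \mu_0=\frac1\pi\ln\Big|\frac{k+1}{k-1}\Big|,
\end{equation}
and for $k=1$
\begin{equation}\label{double}
\|z(t)\|_{1,\infty}\le K\exp\big(-K^{-1}\,3^{t/\pi}\big).
\end{equation}
\end{theorem}

The next theorem has no smallness assumption. It excludes, for example, all
nontrivial static and time-periodic solutions.

\begin{theorem}\label{large}
Let $W=0$, $b=0$, $k\in(0,\infty)$, and let $(z_0,0)$ be admissible. Then
$a[z_0]>0$, and the maximal solution has one of the following two properties.

(i) The function $|\chi|+|\chi_x|+|\chi_t|/a$ is unbounded on
$[0,T_{\max})\times(0,L)$.

(ii) We have $T_{\max}=\infty$, and the upper bound in (\ref{rate}) (for $k\neq1$)
or in (\ref{double}) (for $k=1$) holds.
\end{theorem}

\begin{remark}
In (\ref{small}) the Lipschitz constants of $z_0$ and $b$ may be arbitrarily large,
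and the noise need not decay. If the integral in (\ref{B}) is $O(\e^{-p\nu t})$
with $\nu>\mu$, then (\ref{iss}) gives $\|z(t)\|_{1,p}=O(\e^{-\mu t})$. The excluded
exponent $p=1$ corresponds to the scale-invariant norm of bounded variation in
\cite{C93}.
\end{remark}

\begin{remark}
By (\ref{close}) we have $g(\nabla r,\nabla r)=f>0$, so there are no trapped
spheres. From every point an outgoing light ray reaches conformal infinity within
the time $\pi$, so there is no black hole region.

For $b=0$ the spacetime is also future causally geodesically complete. To see
this, note first that $g$ is $C^1$. Indeed, by (\ref{Sax}), $a_x/a$ is a smooth
function of $(x,\chi,f)$ for $0<x<L$. Its time derivative is continuous by
(\ref{momentum}) and bounded by Lemma \ref{flemma}. Hence $a_t$ and $N_t$ are
continuous. At the centre, $f-1=O(r^2)$ and $f_t,f_r,N_r=O(r)$. Now let
$\mathcal E=-g_{tt}\,\dot t$ along a future directed causal geodesic. The geodesic
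equation gives
\[
\Big|\frac{d\ln\mathcal E}{dt}\Big|\le C\,(|a_t|+|N_t|)\le C\,\|z(t)\|_{1,\infty},
\]
where $C$ depends on the solution. By (b), $\mathcal E$ is bounded. So the velocity
is bounded in Cartesian coordinates with radius $r$, and the geodesic extends to
all positive values of its affine parameter.
\end{remark}

\begin{remark}\label{reflecting}
It is instructive to compare with the reflecting conditions for $b=0$, namely
$R=-1$ (Neumann) and $R=1$ with $\psi(0,L)=0$ (Dirichlet). In both cases
$d=-(1+R)S(t,L)=0$. The proof below, with $h=1$, then gives $E'\le CsA^*E$. It
follows that small data with $\|z_0\|_{1,p}=\varepsilon$ have a lifespan of at least
a constant times $\varepsilon^{-2}$. This is the time scale found in \cite{BR} for a
massless field. Condition (\ref{small}) requires that the damping time $1/\kappa$
be shorter than this time. We therefore expect that the power $\sqrt\kappa$ is
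optimal, but we do not prove it.
\end{remark}

The proofs rest on three lemmas. Unless stated otherwise, $C$ depends only on $p$
and $W$. The quantities $s$ and $A^*$ from (\ref{Adef}) are now functions of $t$.
The function $A^*$ is locally bounded and lower semicontinuous.

\begin{lemma}\label{lyap}
Let $k\in(0,\infty)$. Along a solution, $E$ and $\|z\|_{1,p}^p$ are locally
absolutely continuous. At almost every time with $s\le1$ we have
\begin{equation}\label{Eprime}
E'\le\Big(-\frac{p\kappa}{2\pi}+C\,sA^*+C\kappa^{1-p}s^{2p}\Big)E
+C\kappa^{1-p}\big(|b|^p+|b'|^p\big).
\end{equation}
\end{lemma}

{\bf Proof.}
Let $v$ be $z$ or $z_x$. We substitute $x=X(t;0,\xi)$ and use (\ref{charz}),
(\ref{chary}). This shows that $\int h|v|^p\,dx$ is locally absolutely continuous,
with
\[
\frac d{dt}\int_Ih|v|^p\,dx=\int_I(ah)_x|v|^p+p\,h\,|v|^{p-2}v\,\dot v\;dx
-\Big[h|v|^p\Big]_{x=-L}^{L}.
\]
The same holds with the weight $1$. By (\ref{abound}),
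$(ah)_x\le(-\frac{p\kappa}{2\pi}+CsA^*)h$. By (\ref{abound}) and (\ref{hardy}),
$\|\dot v\|_p\le CsA^*\|z\|_{1,p}$. By H\"older's inequality and (\ref{equiv}), the
second term in the integral therefore contributes at most $CsA^*E$.

At the boundary, $v(-L)=Rv(L)+\beta$ with $\beta=b$ or $\beta=d$. Let
$\lambda=\e^{-\kappa/2}$. Then $|R|\le\lambda^2$, $1-\lambda\ge\kappa/3$ and
$h(L)=\lambda^ph(-L)$. By convexity,
\[
|Rv+\beta|^p\le\lambda^{1-p}|Rv|^p+(1-\lambda)^{1-p}|\beta|^p
\le\lambda^p|v|^p+(\kappa/3)^{1-p}|\beta|^p .
\]
So the boundary term is at most $C\kappa^{1-p}|\beta|^p$. Since
$|d|\le|b'|+Cs^3$ and $s^p\le CE$, we obtain (\ref{Eprime}).
\eop

The coefficient $A^*$ in (\ref{Eprime}) cannot be bounded in terms of $E$. It is
large while a narrow pulse crosses the centre. The following lemma shows that it
is nevertheless small in the mean.

\begin{lemma}[Window estimate]\label{window}
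There is $\varepsilon_1=\varepsilon_1(p,W)>0$ such that the following holds for
$|R|\le1$. If a solution satisfies $\|z(t)\|_{1,p}\le\varepsilon\le\varepsilon_1$ on
$[t_0,t_1]$, then $s\le1$ and $\frac12\le a\le\frac32$ there, and
\begin{equation}\label{win}
\int_{t_0}^{t_1}A^*(t)\,dt\le C\varepsilon\,(1+t_1-t_0).
\end{equation}
\end{lemma}

{\bf Proof.}
By (\ref{hardy}) and (\ref{abound}), $s\le C\varepsilon$ and
$|a-1|\le C\varepsilon^2$. This gives the first assertion. For (\ref{win}) it is
enough to consider $t_1-t_0\le\frac12$.

Let $t_*\le t_1$ be the largest time for which
$\mathcal A:=\int_{t_0}^{t_*}A^*dt\le1$. Then
$\int_{t_0}^{t_*}\|a_x\|_\infty\,dt\le C\varepsilon\le\ln2$. So on $[t_0,t_*]$ the
flow changes distances at most by a factor $2$. Backward characteristics that
start in $[-\frac12,\frac12]$ stay in $[-\frac54,\frac12]$ and are not reflected.

For $t_0\le\tau\le t\le t_*$ put $\xi(\tau,t)=X(\tau;t,0)$. If $t<t'\le t_*$, then
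$\xi(\tau,t')=X(\tau;t,\xi(t,t'))$ and $\xi(t,t')\le-\frac12(t'-t)$. Hence
\begin{equation}\label{transversal}
\xi(\tau,t)-\xi(\tau,t')\ge\tfrac14\,(t'-t).
\end{equation}
By (\ref{chary}), $\frac d{dt}(yJ)=F_xJ$. We extend $z_x$ and $F_x$ by zero outside
$I$. For $0<\rho\le\frac12$ it follows that
\[
\int_{-\rho}^{\rho}|z_x(t)|\,dx\le\int_{|x-\xi(t_0,t)|\le2\rho}|z_x(t_0)|\,dx
+\int_{t_0}^t\int_{|x-\xi(\tau,t)|\le2\rho}|F_x(\tau)|\,dx\,d\tau .
\]
For $|x|\ge\frac12$ we have $A(x)\le C\varepsilon$. With the centred
Hardy--Littlewood maximal operator $\mathfrak M$ we thus get
\[
A^*(t)\le C\varepsilon+4\,\mathfrak M[z_x(t_0)]\big(\xi(t_0,t)\big)
+4\int_{t_0}^t\mathfrak M[F_x(\tau)]\big(\xi(\tau,t)\big)\,d\tau .
\]
Since $p>1$, the maximal theorem and (\ref{transversal}) give
\[
\int_\tau^{t_*}\mathfrak M[v]\big(\xi(\tau,t)\big)\,dt\le4\int_I\mathfrak M[v]\,dx
\le C\|v\|_p\qquad(v\in L^p(I)).
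\]
We integrate the bound for $A^*$ and use Fubini's theorem and (\ref{hardy}). The
result is
\[
\mathcal A\le C\varepsilon+C\int_{t_0}^{t_*}\|F_x(\tau)\|_p\,d\tau
\le C\varepsilon+C\varepsilon^2\mathcal A .
\]
If $\varepsilon_1$ is small, then $\mathcal A\le2C\varepsilon<1$. Hence $t_*=t_1$,
and (\ref{win}) follows.
\eop

The last lemma propagates the Lipschitz norm, which is not assumed to be small.

\begin{lemma}\label{lip}
Let $\sigma\ge0$ and $|R|\,\e^{\sigma\pi}\le1$. If $s\le1$ and $a\le\frac32$ on
$[0,t]$, then
\begin{equation}\label{lipest}
\e^{\sigma t}\|z(t)\|_{1,\infty}\le C_\sigma\big(\|z_0\|_{1,\infty}+D_\sigma(t)\big)
\exp\Big(C_\sigma\int_0^tsA^*\,d\tau\Big),
\end{equation}
where
\[
D_\sigma(t)=\sum_{n\in\mathbb N_0,\ n<t}\e^{\sigma n}
\operatorname*{ess\,sup}_{[n,n+1]\cap[0,t]}\big(|b|+|b'|+s^3\big).
\]
\end{lemma}

{\bf Proof.}
Let $v$ be $\e^{\sigma(t-x)}z$ or $\e^{\sigma(t-x)}z_x$, and let $\ell(t)$ be the
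larger of the two norms $\|v(t)\|_\infty$. Between reflections,
(\ref{abound}) and (\ref{hardy})--(\ref{chary}) give
$|\dot v|\le C_\sigma sA^*\ell$. Since $|R|\e^{\sigma\pi}\le1$, a reflection at the
time $\tau$ increases $|v|$ by at most
$C_\sigma\e^{\sigma\tau}(|b|+|b'|+s^3)$. A characteristic has at most one
reflection in each interval $[n,n+1]$. Therefore
\[
\ell(t)\le\ell(0)+C_\sigma D_\sigma(t)+C_\sigma\int_0^tsA^*\ell\,d\tau .
\]
As $D_\sigma$ is nondecreasing, Gronwall's lemma gives (\ref{lipest}).
\eop

{\bf Proof of Theorem \ref{decay}.}
(a) Let $\varepsilon=\sqrt{\delta\kappa}$, where
$\delta\le\min\{1,\varepsilon_1^2\}$ is fixed below, and let
$\varepsilon_0\le\frac12\sqrt\delta$. Then $a[z_0]\ge\frac12$, and Theorem \ref{wp}
applies. Let $T^*>0$ be the supremum of all $T<T_{\max}$ such that
$\|z\|_{1,p}\le\varepsilon$ on $[0,T]$.

On $[0,T^*)$ we have $s\le C\varepsilon$, and hence
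$\kappa^{1-p}s^{2p}\le C\delta\kappa$. By Lemma \ref{window}, the integral of the
bracket in (\ref{Eprime}) over $[\tau,t]\subset[0,T^*)$ is at most
\[
-\frac{p\kappa}{2\pi}(t-\tau)+C\delta\kappa\,(1+t-\tau).
\]
Since $2\pi<8$, we can fix $\delta=\delta(p,W)$ so that this is at most
$1-p\mu(t-\tau)$. Gronwall's lemma and (\ref{equiv}) now give (\ref{iss}) on
$[0,T^*)$.

Splitting $[0,t]$ into windows of length one, we see that the integral in
(\ref{iss}) is at most $B^p/(1-\e^{-p\mu})\le CB^p/\kappa$. So (\ref{small}) implies
\[
\|z(t)\|_{1,p}\le C\Big(\|z_0\|_{1,p}+\frac B\kappa\Big)
\le C\varepsilon_0\sqrt\kappa\le\frac\varepsilon2
\]
if $\varepsilon_0=\varepsilon_0(p,W)$ is small. By continuity, $T^*=T_{\max}$.
Lemma \ref{window} and Lemma \ref{lip} with $\sigma=0$ show that $a\ge\frac12$ and
that $\|z\|_{1,\infty}$ is bounded on bounded subintervals of $[0,T_{\max})$. Hence
$T_{\max}=\infty$. Inequality (\ref{close}) follows from (\ref{abound}) and
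(\ref{hardy}), after decreasing $\varepsilon_0$ if necessary.

(b) Let $b=0$. By (a), $s=O(\e^{-\mu t})$. Together with (\ref{win}) this gives
\begin{equation}\label{integrable}
\int_0^\infty sA^*\,dt<\infty .
\end{equation}
Put $\mu_0=\infty$ if $k=1$. Suppose that $s=O(\e^{-\nu t})$ for some $\nu>0$, and
let $\sigma=\min\{2\nu,\mu_0\}$. Then $D_\sigma$ is bounded, and Lemma \ref{lip}
yields $\|z\|_{1,\infty}=O(\e^{-\sigma t})$. For $k\ne1$, finitely many repetitions
of this step prove the upper bound in (\ref{rate}).

For the lower bound let $v=\e^{\mu_0(t-x)}|z|$ and $m(t)=\max_xv(t,x)$. Since
$|R|\e^{\mu_0\pi}=1$, the function $v$ does not jump at reflections. Between
reflections, (\ref{abound}) and the first bound in (\ref{fbound}) give
$|\dot v|\le C_{\mu_0}sA^*m$. Every characteristic can be followed forward and
backward in time. Hence $m$ is locally Lipschitz, with
$|m'|\le C_{\mu_0}sA^*m$. By (\ref{integrable}) and $m(0)>0$, we have $\inf m>0$.

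Now let $k=1$, that is $R=0$. We know that $\|z\|_{1,\infty}\to0$. Starting from a
large time $t_0$, define
\[
\ell_n=\sup_{t\ge t_n}\|z(t)\|_{1,\infty},\qquad t_{n+1}=t_n+\pi+C_1\ell_n^2 .
\]
For $t\ge t_n$ we have $|a-1|\le C\ell_n^2$ and $a\ge\frac12$. If $C_1$ is large
enough, a characteristic therefore crosses $I$ within the time $t_{n+1}-t_n$. So
for $t\ge t_{n+1}$ its last reflection occurred at or after $t_n$. It left $x=-L$
with $z=0$ and $|y|=|d|\le C\ell_n^3$, and afterwards
$|\dot z|+|\dot y|\le C\ell_n^3$. Thus $C_2\ell_{n+1}\le(C_2\ell_n)^3$ for some
constant $C_2$. We choose $t_0$ with $C_2\ell_0\le1/\e$. Then
$C_2\ell_n\le\exp(-3^n)$, and $t_n-n\pi$ is bounded. This proves (\ref{double}).
\eop

{\bf Proof of Theorem \ref{large}.}
For $W=0$, the definitions (\ref{d1})--(\ref{d4}) imply $\mathcal M\ge0$ on $[0,L]$
and $(rc)_r=N(1+3r^2+2\psi^2)$. Since $N$ is nondecreasing on $[0,L]$, it follows
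that $a\ge N|_{x=0}>0$. Assume that (i) fails. In this proof the constants may
depend on the solution.

\emph{Step 1: the Lipschitz norm is bounded.}
From
\[
z=\chi\cos x+(\chi_x-\chi_t/a)\sin x
\]
we get $|z|\le C$ and $|\theta|+|z(t,x)-z(t,0)|\le C|x|$. Hence $a\ge1/C$ by
(\ref{d2}). Moreover, the proof of Lemma \ref{flemma} applies with $A$ replaced by
a constant. Thus $a$, $|a_x|$, $|F|$, $|d|$ are bounded, and
$|\dot y|\le C(1+|y|)$ along almost every characteristic. Whenever such a
characteristic passes through $x=0$, we have $|y|\le C$. Followed backward, it
reaches $x=0$ or $t=0$ within a bounded time and after at most one reflection. So
$z_x$ is bounded, and so is $z_t$. By Theorem \ref{wp}, $T_{\max}=\infty$.

\emph{Step 2: every limit is static.}
By (\ref{massloss}),
\[
\frac d{dt}\mathcal M(t,L)=-\tfrac12(1-R^2)\,z(t,L)^2 .
\]
Hence $\mathcal M(t,L)$ converges and $z(\cdot,L)\in L^2(0,\infty)$. Since $z$ is
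uniformly Lipschitz, $z(t,\pm L)\to0$.

Let $t_n\to\infty$. Along a subsequence, $z(t_n+\cdot,\cdot)$ converges locally
uniformly to a Lipschitz function $Z$ on $\mathbb R\times I$. By Lemma
\ref{flemma}, $Z$ solves the differential equation in (\ref{sys}), with
$a\ge1/C$. We have $Z(t,\pm L)=0$, and the values $\psi(t,L)$ and
$\mathcal M(t,L)$ that belong to $Z$ do not depend on $t$.

Let $\tilde Z$ be a time translate of $Z$, and put
\[
\Delta(x)=\sup\big\{|Z-\tilde Z|(t,\xi):\ t\in\mathbb R,\ x\le|\xi|\le L\big\}.
\]
Fix $x_0>0$. We compute $\psi$, $N$ and $\mathcal M$ by integrating inward from
$L$, where their values for $Z$ and $\tilde Z$ agree. This gives
\[
\big|a[Z]-a[\tilde Z]\big|+\big|F[Z]-F[\tilde Z]\big|\le C_{x_0}\,\Delta(|x|)
\qquad(|x|\ge x_0).
\]
We integrate (\ref{diff}) along characteristics, forward to $L$ if $x>0$ and
backward to $-L$ if $x<0$. We obtain
$\Delta(x)\le C_{x_0}\int_x^L\Delta\,d\xi$ for $x\ge x_0$, and so $\Delta=0$ on
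$[x_0,L]$. Since $x_0$ and the translation are arbitrary, $Z$ does not depend on
$t$.

\emph{Step 3: the limit is AdS.}
For $Z$, equation (\ref{psiwave}) reduces to $(a\psi_x)_x=S$ with
$\psi(0)=\psi_x(L)=0$. We multiply by $\psi$, integrate, and use (\ref{Sax}) with
$\Gamma=2$. This yields
\[
\int_0^La\,\psi_x^2+\chi^2\big(\mathcal M\cot x+N\psi^2\big)\,dx=0 .
\]
All terms are nonnegative, so $Z=0$. We conclude that $s(t)\to0$ as $t\to\infty$.

By Step 1, $A^*$ is bounded. So the bracket in (\ref{Eprime}) tends to
$-p\kappa/(2\pi)$, and $E(t)\to0$. Thus (\ref{small}) holds at some later time.
Either the solution vanishes from this time on, or Theorem \ref{decay}(b) applies.
In both cases (ii) follows.
\eop

\section{Conclusions}

For the spherically symmetric Einstein--Klein--Gordon equations with conformal
mass, every dissipative boundary condition of the form (\ref{bc}) makes AdS
asymptotically stable. Stability persists under uncertain incoming radiation that
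is small on each time window. As the boundary becomes reflecting, the basin of
attraction shrinks at most like the square root of the dissipation. For the
quadratic potential and without noise, AdS attracts every solution whose rescaled
field stays bounded together with its first derivatives.

Several problems remain open. The window estimate uses the maximal theorem and does
not reach the critical exponent $p=1$. We have not shown that the threshold
$\sqrt\kappa$ is optimal, nor that alternative (i) of Theorem \ref{large}
generically leads to a black hole. Without symmetry, light rays can glide along the
conformal boundary, and already the linear decay estimates lose derivatives
\cite{HLSW}. The full conjecture therefore requires further ideas.

\end{document}
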